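\documentclass[pra,reprint,amsmath,amssymb,aps]{revtex4-2}

\begin{document}

\title{Extensive incoherent skin effect from lossy defects and unequally spaced dephasing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dephasing can gather light at the boundary of a reciprocal lattice with lossy defects, provided that the defects leave a wide enough well there. This localization involves only a bounded number of modes and no bulk drift. Here we prove that the same static Hamiltonian and the same random phase kicks produce a genuine non-Hermitian skin effect once the kicks are unequally spaced. For periodic defects of any strength we obtain a dichotomy. Mirror-symmetric patterns never drift, while every other pattern acquires a nonzero drift and spectral winding under almost every schedule of sufficiently many kicks. Winding first appears with six sites and three kicks per period. We then construct schedules that confine an extensive number of modes to one end of an open chain, with arbitrarily small skin depth and no edge well. If selected waveguides receive additional kicks, this also holds for aperiodic defects and bounded real disorder of any strength.
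\end{abstract}

\maketitle

\textit{Introduction.}---
The non-Hermitian skin effect (NHSE) is the accumulation of an extensive number of eigenmodes at a boundary \cite{HN,Yao}. In one dimension it is tied to a nonzero winding of the periodic-boundary spectrum and to directional bulk transport \cite{Okuma,ZYF}, and it has been observed in photonic mesh lattices \cite{Weidemann}. It can also be induced in reciprocal lossy lattices by driving the couplings or the losses \cite{Li,Shu}, a mechanism related to dissipative ratchets \cite{Sidorenko}.

Recently, attention has turned to the role of dephasing. Longhi found that the NHSE survives fully incoherent dynamics when it originates from asymmetric couplings, and is washed out when the couplings are reciprocal \cite{Longhi}. Its survival has since been observed in quantum walks that already show the effect coherently \cite{Wang,Yang}. Chaduteau \textit{et al.} showed that noise can itself create a spectral winding, if it couples to currents \cite{Ch1} or acts together with a magnetic flux \cite{Ch2}. In those models only the relaxation modes are localized: the steady state is uniform and the density does not drift.

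The closest work to ours is that of Kokkinakis, Makris, and Economou \cite{KME}. They studied a symmetric chain with lossy defects under fast, equally spaced phase kicks. Within a hard-wall approximation, they showed that the averaged intensity ends up at an edge when $M_{\max}<2\max\{E_L,E_R\}$. Here $E_{L,R}$ are the lengths of the two edge wells and $M_{\max}$ is that of the widest bulk well. This effect is a selection among the modes of a symmetric matrix, so it is not extensive and it depends on how the chain is terminated.

In this \emph{Letter}, we prove that lossy defects and on-site dephasing suffice for a full NHSE, with no flux, asymmetric coupling, or modulation of the Hamiltonian. Only the timing of the kicks is changed. We determine exactly which periodic defect patterns allow the effect, localize an extensive number of modes in chains that violate the above criterion, and extend the localization to disordered lattices. All results concern the exact averaged propagator. The proofs are in the Supplementary Material (SM) below.

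\textit{Model and unequally spaced dephasing.}---
We consider the waveguide lattice of Ref.~\cite{KME},
\begin{equation}
H=A+\sum_n(u_n+iV\chi_n)|n\rangle\langle n|,
\end{equation}
where $A=\sum_n(|n+1\rangle\langle n|+|n\rangle\langle n+1|)$. The defects have strength $V>0$, and $\chi_n\in\{0,1\}$ marks their positions. The real potential $u_n$ is zero unless stated otherwise. The field evolves with $U(l)=e^{iHl}$. A \emph{kick} multiplies each amplitude by an independent, uniformly random phase. Between two kicks a distance $l$ apart, the averaged intensity $P_n=\overline{|\psi_n|^2}$ is propagated by
\begin{equation}
\mathcal S_{nm}(l)=|U_{nm}(l)|^2=\mathcal S_{mn}(l).
\end{equation}
A \emph{schedule} is a periodically repeated list of spacings $\mathbf l=(l_1,\dots,l_K)$. After $a$ periods the intensity is $F^aP(0)$, with
\begin{equation}
F=\mathcal S(l_K)\cdots\mathcal S(l_1).
\end{equation}
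Reference~\cite{KME} treats $K=1$. The modes are then orthonormal, so at most $2d$ of them have half their squared norm on $d$ given sites, however long the chain is. A product of symmetric matrices is not subject to this bound.

Both loss and dephasing are needed. Without kicks, $H=H^T$ has no spectral winding. Without loss, $F$ is doubly stochastic and the uniform distribution is stationary.

\textit{Chiral defect patterns, drift, and winding.}---
Let $\chi$ have period $p$ on the infinite lattice. Define the $p\times p$ Bloch matrix
\begin{equation}
F(k)_{nm}=\sum_{n'\equiv n\ (\mathrm{mod}\ p)}F_{n'm}\,e^{-ik(n'-m)} .
\end{equation}
All entries of $F(0)$ are positive (SM, Sec.~II). Its dominant eigenvalue $\Lambda$ is therefore simple, and continues analytically to a band $\lambda(k)$. The center of the normalized intensity is at $va+\mathcal O(1)$ after $a$ periods, where
\begin{equation}
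v=i\lambda'(0)/\Lambda .
\end{equation}
The winding number about a point $\lambda_0$ off the spectrum is
\begin{equation}
w(\lambda_0)=\int_{-\pi/p}^{\pi/p}\frac{dk}{2\pi i}\,\partial_k\ln\det[F(k)-\lambda_0].
\end{equation}

As for other ratchets \cite{Reimann} and for noise-induced winding \cite{Ch2}, two symmetries must be broken. If $\chi_{n_0-n}=\chi_n$ for some $n_0$, then $F(-k)$ is similar to $F(k)$. Moreover, $F(-k)^T$ is the Bloch matrix of the reversed schedule. If that schedule is a cyclic shift of the original one, the characteristic polynomial is again even in $k$. In either case $v=0$ and $w\equiv0$.

This excludes all schedules made of one or two trains of equal spacings. It also excludes all patterns with $p\le5$, since their cell has at most two defects or at most two lossless sites, and hence a mirror.

We call a pattern \emph{chiral} if it has no mirror. Our first result shows that there is no further obstruction on the pattern.

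\medskip\noindent\textbf{Result 1.} \emph{Fix any $V>0$ and any chiral pattern of period $p$.}

(a) \emph{For every $K\ge2p^2$ and almost every $\mathbf l\in(0,\infty)^K$, we have $v\ne0$, and $w(\lambda_0)=\pm1$ for real $\lambda_0$ slightly below $\Lambda$.}

(b) \emph{For the pattern $101100$, this winding is $\pm1$ already for almost every $(l_1,l_2,l_3)$.}
\medskip

Neither fast dephasing nor strong loss is required, and reversing the schedule reverses the drift. Part (b) attains the minimum period both along the lattice and in the number of kicks. For each $\lambda_0$ with $w\ne0$, one of the two semi-infinite lattices has an edge mode with eigenvalue $\lambda_0$, which is the topological signature of the NHSE \cite{Okuma}.

\textit{Extensive localization in open chains.}---
We now turn to finite chains. Divide the $N$ sites into $J$ consecutive cells, and let $c(n)$ be the cell of site $n$. We say that $F$ has a \emph{skin effect of rate $\kappa$} if every eigenvector $g$ belonging to its $J$ eigenvalues of largest modulus, counted with multiplicity, satisfies
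\begin{equation}\label{skin}
\sum_n e^{\kappa[J-c(n)]}|g_n|\le4\sum_{c(n)=J}|g_n| .
\end{equation}
The skin depth is then at most $1/\kappa$ cells.

Consider the chain with defect pattern $1011\,(001011)^J$, so that $N=6J+4$. Each bracket is a cell, and the first four sites are added to the first cell. Both end sites are lossy, so $E_L=E_R=0$ and the criterion of Ref.~\cite{KME} predicts bulk localization.

\medskip\noindent\textbf{Result 2.} \emph{For every $V>0$ and $\kappa>0$ there is a schedule of three trains, independent of $N$, for which this chain has a skin effect of rate $\kappa$. The normalized intensity from every input converges, at the end of each period, to a distribution obeying Eq.~\eqref{skin}. On the infinite lattice the same schedule gives a drift to the right.}
\medskip

Each cell contains a lossless dimer and a lossless monomer. The first train lets light leak from each dimer, through a single defect, into the monomer on its right. The second is one longer coherent flight, which carries this light across the double defect to the next dimer. The third and fastest train empties the monomers. Motion to the left would require the first two steps in the opposite order, and the third train intervenes between them. Every kick acts on all waveguides alike, so the only spatial structure comes from the defects.

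\textit{Aperiodic defects and disorder.}---
Periodicity and chirality can both be dropped if selected waveguides receive extra kicks. Frequent kicks decouple a waveguide from its neighbors by the Zeno effect \cite{Facchi}. Wampler \textit{et al.} used a moving pattern of measurements in this way to drive edge currents in a lossless two-dimensional lattice \cite{Wampler}. We combine their idea with the lossy defects.

\medskip\noindent\textbf{Result 3.} \emph{Fix $V,\bar u,\kappa>0$ and $L\ge2$. Take any chain with $N\ge7L$ and $|u_n|\le\bar u$, in which every $L$ consecutive sites include a defect and a lossless site. Apply equally spaced kicks with a sufficiently small period $l\le l_0(V,\bar u)$. Then a periodic sequence of additional kicks on selected waveguides produces a skin effect of rate $\kappa$, with cells of at most $6L$ sites. The normalized intensity converges as in Result~2, and in an infinite chain it drifts to the right. The timing of the kicks depends only on $V,\bar u,\kappa,L,l$, and the selection of waveguides only on $\chi$.}
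\medskip

At least $N/6L$ modes are thus localized, whatever the relative widths of the wells. The mirror construction selects the left edge instead.

\textit{Conclusions.}---
We have shown that the defect-driven localization of Ref.~\cite{KME} becomes an extensive skin effect, with drift and spectral winding, when the dephasing schedule is irreversible. Under spatially uniform kicks, a periodic pattern admits drift and winding exactly when it is chiral. Our statements concern the ensemble-averaged, normalized intensity. The schedules of Results 2 and 3 are not optimized: they have long periods and attenuate strongly. Finding efficient schedules, and describing single noise realizations, remain open problems. The three-kick protocol of Result 1(b) is a natural candidate for mesh-lattice experiments.

\onecolumngrid
\bigskip
\begin{center}\textbf{\large Supplementary Material}\end{center}

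\section{Elementary bounds}

For fixed $\mu\ge0$ we use the submultiplicative norm
\begin{equation}
\|X\|=\sup_m\sum_ne^{\mu|c(n)-c(m)|}|X_{nm}| .
\end{equation}
Constants $C$ may depend on $V,\bar u,L,\mu$, but not on $N$. We write $\Pi=\mathrm{diag}(\chi_n)$ and $Q=1-\Pi$.

Expand $U(l)$ in the couplings. The on-site factors have modulus at most one, so a walk of $r$ steps contributes at most $l^r/r!$. Hence $|U_{nm}|\le(e^{lA})_{nm}$. Since $U$ is a contraction, the column sums of $\mathcal S$ are at most one. Together these facts give
\begin{equation}\label{power}
\|\mathcal S(l)^\nu\|\le e^{C\nu l^2}\qquad(l\le1).
\end{equation}

Let $\tilde{\mathcal S}$ be the propagator after cutting the bonds that leave an interval $I$, and let $m\in I$. We have $|\mathcal S_{nm}-\tilde{\mathcal S}_{nm}|\le2|U_{nm}-\tilde U_{nm}|(e^{lA})_{mn}$, and only walks that leave $I$ contribute to $U-\tilde U$. Thus, for any set of sites $\Omega$ and $l\le1$,
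\begin{equation}\label{cut}
\sum_{n\in\Omega}e^{\mu|n-m|}|\mathcal S_{nm}-\tilde{\mathcal S}_{nm}|\le2\sum_{r\ge r_0}\frac{(4le^\mu)^r}{r!}\le Cl^{r_0}.
\end{equation}
Here $r_0$ is the length of the shortest closed walk through $m$ that meets both $\Omega$ and the complement of $I$.

For $u_n=0$ on the infinite lattice, the same expansion gives
\begin{align*}
\mathcal S_{nn}&=e^{-2Vl\chi_n}\left[1-2l^2+\tfrac13Vl^3(\chi_{n+1}+\chi_{n-1}-2\chi_n)\right]+\mathcal O(l^4),\\
\mathcal S_{n+1,n}&=l^2\left[1-Vl(\chi_n+\chi_{n+1})\right]+\mathcal O(l^4),
\end{align*}
and all other entries are $\mathcal O(l^4)$. With $\Pi'=\mathrm{diag}(\chi_{n+1}+\chi_{n-1})$, this reads
\begin{equation}\label{taylor}
\mathcal S(l)=1-2Vl\,\Pi+l^2(A-2+2V^2\Pi)+l^3\left[\tfrac V3\Pi'-V(\Pi A+A\Pi)+\tfrac{10V-4V^3}{3}\Pi\right]+\mathcal O(l^4).
\end{equation}

\section{Proof of Result 1}

Bloch matrices are multiplicative and entire in $k$ and in the spacings. Also, $F(k+2\pi/p)$ is similar to $F(k)$.

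An entry of $\mathcal S(l)$ at $k=0$ vanishes only if the same entry of $e^{iH(k)l}$ vanishes for all complex $k$. Take $y=ie^{-ik}\to+\infty$. Then $iH(k)$ is $y$ times the cyclic shift plus a bounded term, so $e^{-yl}e^{iH(k)l}$ tends to a positive multiple of the all-ones matrix. No entry therefore vanishes, and $F(0)$ is entrywise positive. By the Perron--Frobenius theorem, $\Lambda$ and $v$ are analytic on $(0,\infty)^K$.

\subsection{Some schedule has a drift}

Suppose that $v=0$ for all schedules of all lengths. We first linearize this condition with high powers of one matrix, a device familiar from the theory of linear groups \cite{Benoist}.

Fix $G=\mathcal S(l)$. Let $\lambda_G(k)$ be its dominant eigenvalue near $k=0$, and $\mathcal P(k)$ the associated rank-one projector. For any product $X$ of propagators, $G^\nu X/\lambda_G^\nu\to\mathcal PX$ uniformly in a complex neighborhood of $k=0$. The dominant eigenvalue of $G^\nu X/\lambda_G^\nu$ therefore converges, with its derivative, to $\mathrm{tr}(\mathcal PX)$. Since neither $G^\nu X$ nor $G$ has a drift,
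\begin{equation}\label{linear}
\partial_k\,\mathrm{tr}[\mathcal P(k)X(k)]\big|_{k=0}=0 .
\end{equation}
This condition is linear in $X$ and may be differentiated in the spacings. It thus holds on the whole algebra $\mathfrak A$ generated by the Taylor coefficients of $\mathcal S(l)$. By Eq.~\eqref{taylor}, $\mathfrak A$ contains $1$, $\Pi$, $A$, and $\Pi'$.

Set $\Pi_1=\Pi$, $\Pi_0=Q$, $\Pi'_1=\Pi'$, and $\Pi'_0=2-\Pi'$. Then $\Pi'_s$ counts the neighbors of a site that have $\chi=s$. For a binary word $s_0\dots s_d$ with $d\ge1$, define
\[
(\mathcal N_{s_0\dots s_d})_{nm}=\begin{cases}1,&n=m\pm d\ \text{ and }\ \chi_{m\pm j}=s_j\ \text{ for }0\le j\le d,\\0,&\text{otherwise.}\end{cases}
\]
This operator sums the straight walks that read the word. With $\mathcal N_{s_0}=\Pi_{s_0}$ and $\mathcal N_{s_0s_1}=\Pi_{s_1}A\Pi_{s_0}$, a labeled version of the usual recursion for nonbacktracking walks holds:
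\begin{equation}
\mathcal N_{s_0\dots s_{d+1}}=\Pi_{s_{d+1}}\left[A\,\mathcal N_{s_0\dots s_d}-\left(\Pi'_{s_d}-\delta_{s_d,s_{d-2}}\right)\mathcal N_{s_0\dots s_{d-1}}\right].
\end{equation}
The Kronecker symbol is omitted for $d=1$. The subtracted term removes the walks whose last step goes backward. For $d\ge2$, these correspond to straight walks reading $s_0\dots s_{d-1}$ whose forward neighbor has $\chi=s_d$, and their backward neighbor has $\chi=s_{d-2}$. By induction, every $\mathcal N$ lies in $\mathfrak A$.

Take the word $\chi_0\chi_1\dots\chi_p$. By chirality it cannot be read leftward. Hence $\mathcal N(k)=e^{-ikp}\Theta$, with $\Theta$ a nonzero diagonal projector. Because $G$ is symmetric, $\mathcal P(-k)=\mathcal P(k)^T$. The diagonal of $\mathcal P$ is therefore even in $k$, and it is positive at $k=0$. For $X=\mathcal N$, the left side of Eq.~\eqref{linear} equals $-ip\,\mathrm{tr}[\mathcal P(0)\Theta]\ne0$, a contradiction.

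\subsection{Almost every schedule with $K\ge2p^2$ has a drift}

Let $\zeta=(F(0),F'(0))\in\mathbb C^{2p^2}$. Let $Z_K$ and $\tilde Z_K$ be the Zariski closures of the values of $\zeta$ and of $(\zeta,\Lambda)$ for $\mathbf l\in(0,\infty)^K$. Both are irreducible, since they are parametrized analytically by a connected set. They have equal dimension, since $\Lambda$ is a root of the monic characteristic polynomial. Letting $l_{K+1}\to0$ shows that both increase with $K$.

Multiplication of $F$ by $\mathcal S(l)$ acts linearly on $\zeta$. Hence, once $Z_{K+1}=Z_K$, the sequence stays constant. Until then the dimension grows at each step, starting from $\dim Z_1\ge1$. So $Z_K$, and with it $\tilde Z_K$, is constant for $K\ge2p^2$.

Since $\Lambda$ is simple, $v=0$ is equivalent to $\partial_k\det[\Lambda-F(k)]|_{k=0}=0$, which is a polynomial condition on $(\zeta,\Lambda)$. If it held identically for one $K\ge2p^2$, it would hold for all $K$, contrary to Sec.~II\,A. Thus $v$ is a nonzero analytic function, and its zero set has measure zero.

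\subsection{Winding}

We show that $w=\pm1$ just below $\Lambda$ whenever $\mathrm{Im}\,\lambda(k)\ne0$ for all small real $k\ne0$. This hypothesis holds if $v\ne0$. We also assume that the diagonal and nearest-neighbor entries of each $\mathcal S(l_j)$ are positive, which is true for almost every $\mathbf l$.

For real $k$, the spectral radius of $F(k)$ is at most $\Lambda$, so $w=0$ above $\Lambda$. Suppose that $F(k)x=\Lambda x$. Then $\Lambda|x|\le F(0)|x|$, and pairing with the left Perron vector forces equality. Equality in the triangle inequality gives $x_{n+1}/|x_{n+1}|=e^{-ik}x_n/|x_n|$, so $e^{ikp}=1$.

Near $\Lambda$, the spectrum therefore consists only of the arc $\lambda(k)$ with $k$ small. Since $\lambda(-k)=\lambda(k)^*$, this arc crosses the real axis once, at $\Lambda$. Moving $\lambda_0$ through the crossing changes $w$ by $\pm1$. This completes part (a).

Finally, the propagator of a semi-infinite lattice differs from the block Toeplitz operator of $F$ by a compact operator, by Eq.~\eqref{cut}. The Gohberg--Krein theorem \cite{BS} states that a block Toeplitz operator with continuous invertible symbol is Fredholm, with index equal to minus the winding of the determinant. The two half-lattices thus have indices $\pm w$ at $\lambda_0$, and the one with positive index has a square-summable eigenmode.

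\subsection{Three kicks for the pattern $101100$}

\emph{The trace is not even in $k$.} The coefficients of $e^{-6ik}$ and $e^{6ik}$ in $\mathrm{tr}\,F(k)$ are $\sum_{n=0}^5F_{n+6,n}$ and the same sum for the mirrored pattern. We compare their terms proportional to $l_1^4l_2^5l_3^6$.

Each hop and each factor $V\chi$ carries one power of a spacing. At least twelve hops are needed, so at most three factors $\chi$ occur. Terms with at most two such factors depend only on the pair correlation of $\chi$, which is mirror invariant. The cubic terms come from straight walks with $d_j$ hops in interval $j$, where $(d_1,d_2,d_3)$ is $(2,1,3)$, $(2,2,2)$, or $(1,2,3)$.

The weight of a straight walk from $n$ to $m$ in one interval depends only on the number $b[n,m]$ of defects visited. For $n=0,\dots,5$,
\[
b[n,n+1]=(1,1,2,1,0,1),\qquad b[n,n+2]=(2,2,2,1,1,1).
\]
The case $(2,1,3)$ depends on a single window and is mirror invariant. So is $(2,2,2)$, because the second sequence has a mirror.

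In the case $(1,2,3)$, the three intervals contribute $V^2l_1^4f(b)$, $-Vl_2^5b/6$, and $l_3^6/36$. Here $f(0)=0$, $f(1)=7/12$, and $f(2)=2$ are the coefficients of $\gamma^2$ in $1$, $(1-e^{-\gamma})^2/\gamma^2$, and $e^{-2\gamma}$. The difference between the two orientations is
\begin{equation}
-\frac{V^3}{216}\sum_{n=0}^5f(b[n,n+1])\big(b[n+1,n+3]-b[n-2,n]\big)=\frac{5V^3}{1296}\ne0 .
\end{equation}

\emph{The top band is not real.} Let $\mathcal R(k,\mathbf l)$ be the resultant of the characteristic polynomials of $F(k)$ and $F(-k)$. It is entire. Suppose that it vanishes identically.

At $\mathbf l=(l,-l,0)$, Eq.~\eqref{taylor} gives $F=1+2l^2(A-2)+\mathcal O(l^3)$. On the line $\mathrm{Im}\,k=1$, the eigenvalues $2\cos(k+2\pi j/6)$ of $A(k)$ are uniformly separated. For small $l$, and all $\mathbf l$ near this point, $F(k)$ thus has six distinct analytic eigenvalue branches on the line. They are permuted cyclically by $k\to k+2\pi/6$.

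Since $\mathcal R=0$, analyticity forces one branch to be an eigenvalue of $F(-k)$ along the whole line. By the cyclic permutation, all six are. Hence $\mathrm{tr}\,F(k)=\mathrm{tr}\,F(-k)$ there, and by continuation everywhere. This contradicts the previous step.

For almost every $\mathbf l$, therefore, $\mathcal R\ne0$ at all small $k\ne0$. For real $k$ we have $F(-k)=F(k)^*$, so a real eigenvalue would be common to both matrices. Thus $\mathrm{Im}\,\lambda(k)\ne0$, and Sec.~II\,C proves part (b).

\section{A criterion for extensive localization}

Choose some \emph{storage} sites in each cell. Let $W$ send the basis vector $e_j$ to the uniform probability distribution on the storage sites of cell $j$. Let $W'$ sum over those sites, so that $W'W=1$. Let $De_j=\alpha_je_j$ and $Te_j=t_je_{j+1}$, with $Te_J=0$, where $0<\alpha_-\le\alpha_j\le\alpha_+$ and $0<t_-\le t_j\le t_+$.

\medskip\noindent\textbf{Lemma.} \emph{Suppose that a positive multiple of $F$ equals $W(D+T)W'+R$. Let $\mu\ge\kappa$ and $\rho=t_+e^{-\mu}+\|R\|$. If}
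\begin{equation}\label{cond}
8\rho\le\alpha_-,\qquad\alpha_+-\alpha_-+5\rho\le\tfrac12t_-e^{-\kappa},
\end{equation}
\emph{then $F$ has a skin effect of rate $\kappa$. On an infinite chain, light launched on storage sites drifts to the right at a speed bounded below.}
\medskip

\emph{Proof.} Rescale $F$ so that the multiple is one. Put $|g|_\sigma=\sum_ne^{\sigma[J-c(n)]}|g_n|$, and likewise for vectors indexed by cells. For $0\le\sigma\le\mu$, the induced operator norm is at most $\|\cdot\|$.

In the norm $|\cdot|_\mu$, the operator $F-WDW'$ is bounded by $\rho$. The resolvent of $WDW'$ is $W(\lambda-D)^{-1}W'+\lambda^{-1}(1-WW')$. Its norm is at most $3/\mathrm{dist}(\lambda,\{0\}\cup[\alpha_-,\alpha_+])$. Along the straight path from $WDW'$ to $F$, all eigenvalues therefore stay within $3\rho$ of $0$ or of $[\alpha_-,\alpha_+]$. These two regions are disjoint. Exactly $J$ eigenvalues of $F$ lie in the second, and have modulus at least $5\rho$. They are the $J$ largest.

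Let $Fg=\lambda g$ for one of them, and set $x=W'g$. From $\lambda(g-Wx)=(1-WW')Rg$ we get $|g-Wx|_\kappa\le\frac25|g|_\kappa$, and hence $|g|_\kappa\le2|x|_\kappa$. Next, $Tx=(\lambda-D)x-W'Rg$ gives
\[
t_-e^{-\kappa}(|x|_\kappa-|x_J|)\le|Tx|_\kappa\le(\alpha_+-\alpha_-+5\rho)|x|_\kappa\le\tfrac12t_-e^{-\kappa}|x|_\kappa .
\]
Thus $|g|_\kappa\le2|x|_\kappa\le4|x_J|$, which implies Eq.~\eqref{skin}.

On an infinite chain, launch unit power on the storage sites of cell $0$. Since $F$ is nonnegative, the power on storage sites after $a$ periods is at least $(\alpha_-+t_--\rho)^a$. On the other hand, $\sum_ne^{-\mu c(n)}P_n\le(\alpha_++\rho)^a$. Jensen's inequality and Eq.~\eqref{cond} give, for the normalized mean,
\[
\langle c\rangle\ge\frac a\mu\ln\left[1+\frac{t_-}{2(\alpha_++\rho)}\right].\qquad\square
\]

In both constructions below, the diagonal and nearest-neighbor entries of $F$ are positive. The Perron--Frobenius theorem then gives convergence to the dominant mode from every input.

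Degeneracies among the $J$ eigenvalues are not generic. Keep the numbers of kicks fixed and scale all spacings by $l$. At $V=0$, $F-1$ is $l^2$ times a Jacobi matrix, up to $\mathcal O(l^3)$, and so has a simple spectrum for small $l$. The discriminant of $F$ is analytic, so the spectrum is simple for almost all values of $V$ and the spacings. Conditions \eqref{cond} can be met strictly, and then persist under small changes of these parameters.

\section{Proof of Result 2}

The storage sites are the dimers. Set $\mu=\kappa+4$. For small $s>0$, take
\begin{equation}
F=YXY,\qquad X=\mathcal S(s^3)\,\mathcal S(\delta)^{\nu_1},\qquad Y=\mathcal S(\varepsilon)^{\nu_3},
\end{equation}
with $\delta=s^{10}$, $\nu_1=\lfloor\delta^{-2}\rfloor$, and $\nu_3=\lfloor\tau/\varepsilon^2\rfloor$. The period begins in the middle of the fastest train. We fix $s$ first, then take $\tau$ large, and finally $\varepsilon$ small.

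\subsection{The fastest train projects onto the dimers}

Let $\Delta=Q(A-2)Q$ and $\mathcal S_0=Q+\varepsilon^2\Delta+e^{-2V\varepsilon}\Pi$. Every lossless site has two neighbors. Hence $B=\mathcal S(\varepsilon)-\mathcal S_0$ obeys $\|B\|\le C\varepsilon^2$ and $\|QBQ\|\le C\varepsilon^3$. For $\nu\le\nu_3$, use
\[
\mathcal S^\nu-\mathcal S_0^\nu=\sum_{i<\nu}\mathcal S^{\nu-1-i}B\,\mathcal S_0^i ,
\]
in which all powers are bounded by a constant $C_\tau$.

Multiplying on the right by $\Pi$ gives $\|(\mathcal S^\nu-\mathcal S_0^\nu)\Pi\|\le C_\tau\varepsilon$, so $\|\mathcal S^\nu\Pi\|\le e^{-2V\varepsilon\nu}+C_\tau\varepsilon$. Multiplying instead by $Q$, and splitting $BQ=\Pi BQ+QBQ$, then gives $\|(\mathcal S^\nu-\mathcal S_0^\nu)Q\|\le C_\tau\varepsilon$. Thus $Y\to e^{\tau\Delta}Q$ as $\varepsilon\to0$.

On a dimer, $\Delta$ has eigenvalue $-1$ for the uniform vector and $-3$ for the other. On a monomer it equals $-2$. Therefore $e^\tau e^{\tau\Delta}Q=WW'+\mathcal O(e^{-\tau})$. It follows that $e^{2\tau}F$ can be brought arbitrarily close to $W(W'XW)W'$, uniformly in $N$.

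\subsection{The other two trains move light one way}

Let $I$ be the ten sites centered on dimer $j$, labeled $m=1,\dots,10$. Let $h(m)$ count the defects from the dimer to $m$, including $m$. Let $d(m)=\min(m,11-m)$, a lower bound on the distance to the complement of $I$:
\[
\begin{array}{c|cccccccccc}
m&1&2&3&4&5&6&7&8&9&10\\\hline
\chi&1&0&1&1&0&0&1&0&1&1\\
h&3&2&2&1&0&0&1&1&2&3\\
d&1&2&3&4&5&5&4&3&2&1
\end{array}
\]
Cut $I$ out of the chain and set $y_i=\tilde{\mathcal S}(\delta)^iWe_j$. These vectors are the same for all $j$. We claim that, for $i\le\nu_1$,
\begin{equation}\label{profile}
y_i(m)\le C\delta^{h(m)},\qquad y_i(6)\ge1/C,\qquad y_{\nu_1}(8)\ge\delta/C .
\end{equation}

For the upper bound, let $\phi_m=(\Gamma\delta)^{h(m)}$ with $\Gamma$ a large constant. Recall that $\tilde{\mathcal S}_{nm}\le C\delta^{2|n-m|}$.

If $n$ is lossless and $m\ne n$, then $h(n)-h(m)\le|n-m|-1$, so $(\tilde{\mathcal S}\phi)_n\le(1+C\delta^2)\phi_n$. If $n$ is lossy, then $h(n)-h(m)\le|n-m|$ and $\tilde{\mathcal S}_{nn}\le1-V\delta$. In that case $(\tilde{\mathcal S}\phi)_n\le(1-V\delta+C\delta/\Gamma)\phi_n\le\phi_n$. Iterating from $y_0\le\phi$ proves the upper bound.

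For the lower bounds, diagonal entries are at least $1-C\delta^2$ on lossless sites and $1-3V\delta$ on defects. Nearest-neighbor entries are at least $\delta^2/2$. This gives $y_i(6)\ge1/C$, and then $y_i(7)\ge\delta/C$ for $i\ge1/\delta$. Summing the transfer from site $7$ to site $8$ over the remaining steps gives the last bound.

We now restore the cut bonds, measuring vectors with the weight $e^{\mu|c(n)-j|}$. The table gives $h+2d\ge5$. By Eqs.~\eqref{cut} and \eqref{profile}, $[\mathcal S(\delta)-\tilde{\mathcal S}(\delta)]y_i=\mathcal O(\delta^5)$. Telescoping with Eq.~\eqref{power} yields
\[
\mathcal S(\delta)^{\nu_1}We_j=y_{\nu_1}+\mathcal O(\delta^3)=y_{\nu_1}+\mathcal O(s^{30}).
\]
In the coherent flight, site $m$ contributes $\mathcal O(s^{10h+6d})$ to $[\mathcal S(s^3)-\tilde{\mathcal S}(s^3)]y_{\nu_1}$. The exponents for $m=1,\dots,10$ are
\[
36,\ 32,\ 38,\ 34,\ 30,\ 30,\ 34,\ \mathbf{28},\ 32,\ 36 .
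\]
Only the right-hand monomer, $m=8$, exceeds $\mathcal O(s^{30})$.

For $j<J$ this monomer feeds site $11$, the first site of the next dimer, with $\mathcal S_{11,8}(s^3)=s^{18}[1+\mathcal O(s^3)]/36$. For all other dimer sites, $r_0\ge8$ in Eq.~\eqref{cut}, so their contribution is $\mathcal O(s^{34})$. Consequently
\begin{equation}
W'XW=\alpha\,1+T+\mathcal O(s^{30}),\qquad t_j=\tfrac1{36}\,s^{18}\,y_{\nu_1}(8)\,[1+\mathcal O(s^3)].
\end{equation}
Here $\alpha\ge1/C$ is the power of $\tilde{\mathcal S}(s^3)y_{\nu_1}$ on the dimer, and it does not depend on $j$.

For small $s$ we have $s^{28}/C\le t_-\le t_+\le Cs^{28}$ and $t_+\le2t_-$. Since $10e^{-4}<1/2$, both conditions \eqref{cond} hold for small $s$ and suitable $\tau,\varepsilon$. The Lemma proves Result 2. \hfill$\square$

\section{Proof of Result 3}

\subsection{Freezing selected waveguides}

Within one interval $l$, kick the sites of a set $\mathcal Z$ at spacing $l/\nu$. The averaged matrix $\varrho=\overline{|\psi\rangle\langle\psi|}$ evolves with $\mathcal L\varrho=i(H\varrho-\varrho H^\dagger)$. Each extra kick applies the projector $\mathcal D$ that erases the off-diagonal entries with an index in $\mathcal Z$.

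Extend $\|\cdot\|$ to these maps, using the mean of the two cell displacements in the weight. Then $\mathcal L$ is bounded uniformly in $N$, and $\mathcal De^{l\mathcal L/\nu}\mathcal D=e^{l\mathcal{DLD}/\nu}\mathcal D+\mathcal O(\nu^{-2})$. Telescoping gives the Zeno limit with error $\mathcal O(1/\nu)$. On the range of $\mathcal D$, the generator $\mathcal{DLD}$ is that of the chain with all bonds touching $\mathcal Z$ removed. We call the sites of $\mathcal Z$ \emph{frozen}.

Choose $l\le l_0(V,\bar u)\le1$ so that $|U_{nn}|\ge1/2$ and $|U_{n\pm1,n}|\ge l/2$ within any segment of the chain. A frozen lossless site keeps its intensity.

Consider an unfrozen segment of at most $8L$ sites that contains a defect. Its propagator is symmetric and irreducible. Its row sums are at most one, and strictly smaller at the defect. Its spectral radius is therefore below one. By compactness of the set of such segments, it is at most some $\theta<1$, uniformly in $u$ and $\chi$.

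\subsection{The cycle}

Divide the chain into blocks of $L$ sites. Pick one lossless site from each of blocks $2,4,6,\dots$, never using the last complete block, and drop the final pick if their number is even. Call them
\[
x_1<y_1<x_2<\dots<y_{J-1}<x_J .
\]
Consecutive picks are less than $3L$ apart and are separated by a defect. Removing all the $x_j$, or all the $y_j$, leaves segments of at most $8L$ sites, each containing a defect.

The storage sites are the $x_j$. Cell $j$ begins at $x_j$, except that the first cell begins at site $1$. Each cell has at most $6L$ sites. One cycle has four stages:
\begin{enumerate}
\item freeze all sites outside the segments $[x_j,y_j]$ for $3L$ intervals;
\item freeze the $y_j$ for $w_1$ intervals;
\item freeze all sites outside the segments $[y_j,x_{j+1}]$ for $3L$ intervals;
\item freeze the $x_j$ for $2w_2$ intervals.
\end{enumerate}
The period begins in the middle of stage 4. In the Zeno limit, each half of that stage equals $WW'+\mathcal O(\theta^{w_2})$.

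Follow light launched at $x_j$ in this limit. After stage 1 it lies in $[x_j,y_j]$. In stage 2 the part at $y_j$ is preserved. The rest stays strictly between $y_{j-1}$ and $y_j$, and its power drops to at most $C\theta^{w_1}$. For the first and last cells, missing $y$'s are replaced by the ends of the chain.

In stage 3, the only storage site that the part at $y_j$ can reach is $x_{j+1}$, and the only one that the rest can reach is $x_j$. Stages 1--3 therefore act on the storage sites exactly as $D+T$, with
\begin{equation}
(l/2)^{12L}\le t_j\le1,\qquad4^{-6L-w_1}\le\alpha_j\le C\theta^{w_1}.
\end{equation}
The lower bounds follow by keeping a single path. None of these bounds involves $\mu$.

Choose $w_1$ so that $\alpha_+\le t_-e^{-\kappa}/4$, and put $\eta=\min\{\alpha_-/16,\ t_-e^{-\kappa}/40\}$. Next choose $\mu\ge\kappa$ with $e^{-\mu}<\eta$. Finally choose $w_2$, and then $\nu$, so that $\|R\|<\eta$. Then $\rho<2\eta$, and Eq.~\eqref{cond} holds.

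At finite $\nu$, the diagonal and nearest-neighbor entries of each interval's propagator are positive, because the corresponding amplitudes are nonzero when the extra phases are near zero. The Lemma proves Result 3. \hfill$\square$

\end{document}
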